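# Many-body limit of noise correlations between trapped fermions in one spatial dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical results for up to fourteen trapped fermions suggest that the momentum noise correlation peaks at a pair momentum equal to the Fermi momentum mismatch $\Delta p_F$. We determine the many-body limit of this correlation rigorously, for any fixed contact coupling $g$, any masses and any fixed ratio of particle numbers. Outside an arbitrarily thin layer around the Fermi surfaces, the excitations converge to a Poisson process of two-particle–two-hole events with an explicit intensity. The limiting correlation has a logarithmic ridge along a hyperbola, and its strongest singularity lies exactly at $\Delta p_F$. This peak is produced by mass imbalance as well as by particle imbalance. It is the same for attraction and repulsion.

**Introduction.** – Attracting fermions with matching Fermi surfaces form pairs at rest [1]. When the surfaces differ, the pairs may instead carry a net momentum, as in the Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state [2]. A natural probe of this momentum is the noise correlation [3],
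$$\mathcal G(p_\uparrow,p_\downarrow)=\langle \hat n_\uparrow(p_\uparrow)\hat n_\downarrow(p_\downarrow)\rangle-\langle \hat n_\uparrow(p_\uparrow)\rangle\langle \hat n_\downarrow(p_\downarrow)\rangle ,$$
which can now be measured atom by atom [4].

Sowiński [5] proposed to search for FFLO pairs in this way in one-dimensional few-body systems. The proposal rests on exact diagonalization at fixed $g$ for $N\le14$, where the most probable pair momentum $Q_0$ nearly equals $\Delta p_F$ [6]. For unequal masses, no such signal was found [5,7]. For uniform systems, $\mathcal G$ has been studied by bosonization [8], second-order perturbation theory [9] and simulation [10]. For the trap, displaced maxima were also obtained from a variational state [11].

These approaches do not control the trapped ground state when both components grow at fixed $g$. Neither does ordinary perturbation theory, since the second-order energy, of order $g^2N$, greatly exceeds the level spacing. Here we solve this problem away from the Fermi surfaces.

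We complete a square with cubic fermionic operators, an idea due to Hastings [12] and to Giacomelli, Hainzl, Nam and Seiringer [13]. Related rigorous results concern energies and mean occupations of uniform gases [14]. The new steps are estimates for a contact interaction in a trap, and the passage from energies to the full counting statistics of the exact ground state.

**The system.** – We set $\hbar$ and the trap frequency to one and consider the ground state $\Psi$, with energy $E$, of
$$H=\sum_\sigma\int dx\,\psi_\sigma^\dagger\Big[-\frac{\partial_x^2}{2m_\sigma}+\frac{m_\sigma x^2}{2}\Big]\psi_\sigma+g\int dx\,n_\uparrow n_\downarrow .\tag{1}$$
The masses and $g\in\mathbb R$ are fixed, while $N=N_\uparrow+N_\downarrow\to\infty$ with $N_\sigma/N\to\nu_\sigma>0$.

Let $X$ denote position in units of $\sqrt N$, and let $p,k$ denote momenta of $\uparrow,\downarrow$ atoms in the same units. The *Fermi curve* of a component is
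$$h_\sigma(X,p)\equiv \frac{p^2}{2m_\sigma}+\frac{m_\sigma X^2}{2}=\nu_\sigma .$$
The local Fermi momentum is $P_\sigma(X)=(2m_\sigma\nu_\sigma-m_\sigma^2X^2)_+^{1/2}$. With $\Delta=|P_\uparrow(0)-P_\downarrow(0)|$, the mismatch is $\Delta p_F\simeq\sqrt N\,\Delta$.

An *event* at $X$ takes two atoms from momenta $p',k'$ to momenta $p,k$, where $|p'|<P_\uparrow(X)<|p|$ and $|k'|<P_\downarrow(X)<|k|$. On events we define the measure
$$d\lambda=\frac{g^2}{(2\pi)^3}\frac{\delta(p+k-p'-k')}{\mathcal E^2}\,dX\,dp\,dk\,dp'dk',\qquad \mathcal E=\frac{p^2-p'^2}{2m_\uparrow}+\frac{k^2-k'^2}{2m_\downarrow}.\tag{2}$$

For a real function $f_\sigma(X,p)$, let $F_\sigma$ be its sum over all atoms of spin $\sigma$. We use Weyl ordering, but the proof applies equally to products such as $\chi(X)f(p)\chi(X)$. An event changes the two sums by
$$\delta f_\uparrow=f_\uparrow(X,p)-f_\uparrow(X,p'),\qquad \delta f_\downarrow=f_\downarrow(X,k)-f_\downarrow(X,k').$$

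**Theorem 1.** *Let each $f_\sigma$ be smooth, bounded with all its derivatives, and zero near its Fermi curve. Then, for every fixed $g$,*
$$\lim_{N\to\infty}\big(\langle F_\uparrow F_\downarrow\rangle-\langle F_\uparrow\rangle\langle F_\downarrow\rangle\big)=\int\delta f_\uparrow\,\delta f_\downarrow\,d\lambda .\tag{3}$$
*If the $f_\sigma$ also have compact support, and $F^0$ is the mean of $F_\uparrow+F_\downarrow$ at $g=0$, then*
$$\lim_{N\to\infty}\big\langle e^{is(F_\uparrow+F_\downarrow-F^0)}\big\rangle=\exp\int\big(e^{is(\delta f_\uparrow+\delta f_\downarrow)}-1\big)\,d\lambda .\tag{4}$$

Equation (4) says that the events form a Poisson process of intensity $\lambda$. In particular, all higher orders in $g$ drop out of (3). The next two sections prove the theorem.

**Energetic considerations.** – In the proof we measure energies in units of $N$ and lengths in units of $N^{-1/2}$. The coupling becomes $\gamma=g/\sqrt N$, the level spacing becomes $1/N$, and $X=x/N$.

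The real orbital $\varphi_\alpha$, with $\alpha=(\sigma,n)$, lies at distance $e_\alpha=|n+\frac12-N_\sigma|/N$ from the Fermi level. Let $d_\alpha$ annihilate a particle in it if $n\ge N_\sigma$, and a hole otherwise. This gives four species, $\sigma\pm$, and all holes have $e_\alpha<1$. Put
$$K=\sum_\alpha e_\alpha d_\alpha^\dagger d_\alpha,\qquad \mathcal N=\sum_\alpha d^\dagger_\alpha d_\alpha .$$
Subscripts on these operators restrict the energies in the sum. The Pauli principle gives $\mathcal N^2\le32NK$, also for restricted sums.

We use a small cutoff $\varepsilon=2^{-j}$, call modes with $e_\alpha\le\varepsilon$ *soft*, and set $J=(\varepsilon,1/\varepsilon]$. Constants $C$ are independent of $N$ and $\varepsilon$. The symbol $o(1)$ refers to $N\to\infty$ at fixed $\varepsilon$.

A *leg* is a field $d(x)=\sum\varphi_\alpha(x)d_\alpha$ of one species, or its adjoint. The normalized Hermite functions satisfy [15]
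$$\zeta_n(y)^2\le C(1+|2n+1-y^2|)^{-1/2},$$
so a sum of $L$ distinct $\zeta_n^2$ is at most $C\sqrt L$. A leg restricted to energies at most $e$ therefore obeys
$$\|d(x)\|^2\le C\sqrt e,\qquad\int\|d(x)\|^2dx\le2Ne .\tag{5}$$
Also, $\int d^\dagger(x) d(x)\,dx$ is the number of excitations in the modes of that leg.

The free densities $\bar n_\sigma$ are bounded by $C$, and
$$n_\sigma-\bar n_\sigma=d^\dagger_{\sigma+}d_{\sigma+}-d^\dagger_{\sigma-}d_{\sigma-}+d^\dagger_{\sigma+}d^\dagger_{\sigma-}+d_{\sigma-}d_{\sigma+}.$$
In the physical sector, with the prescribed $N_\sigma$, we thus have $H=E_1+K+\gamma W+\gamma U$. Here $E_1$ is the mean energy of the Fermi sea, and
$$W=\sum_\sigma\int\bar n_{-\sigma}(n_\sigma-\bar n_\sigma),\qquad U=\int(n_\uparrow-\bar n_\uparrow)(n_\downarrow-\bar n_\downarrow).$$
Let $B^\dagger=\int d^\dagger_{\uparrow+}d^\dagger_{\uparrow-}d^\dagger_{\downarrow+}d^\dagger_{\downarrow-}\,dx$, with all legs restricted to $J$.

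**Lemma 1.** *In the physical sector,*
$$H=E_*+S+K_{>\varepsilon}+\gamma(B+B^\dagger)+R,\qquad \pm R\le\big(C\varepsilon^{1/4}+o(1)\big)(1+K),\tag{6}$$
*where $E_*$ is a constant and $|\gamma\langle B\rangle|\le C\langle K_J\rangle^{1/2}$. The operator $S\ge0$ acts on soft modes and satisfies $S\ge\frac12K_{\le\varepsilon}-C$. It annihilates a soft state $\Phi_s$ with equal numbers of particles and holes in each component. Moreover, for large $N$,*
$$\tfrac12K-C\le H-E\le2K+C.\tag{7}$$

*Proof.* (a) $U$ consists of 16 normal-ordered monomials. Any leg of a monomial can be anticommuted so that it acts as an annihilator on the ket or on the bra. Split the legs into dyadic energy blocks, and let a leg from the highest block $(e/2,e]$ act in this way. If the other legs have energies at most $e_2,e_3,e_4$, then (5) and the Cauchy–Schwarz inequality give
$$|\gamma\langle\text{monomial}\rangle|\le C\langle K_{(e/2,e]}\rangle^{1/2}(e_2/e)^{1/2}(e_3e_4)^{1/4}.\tag{8}$$
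Summing over $e\le\varepsilon$ bounds all terms with four soft legs by $C\varepsilon^{1/2}\langle K\rangle^{1/2}$.

(b) Consider the two monomials with four creators or four annihilators. Two of their legs are holes, so the factor multiplying $\langle K\rangle^{1/2}$ in (8) is at most $C\min(e^{1/2},e^{-1/4})$. This is summable over blocks, which proves the bound on $B$. The blocks with $e>1/\varepsilon$ contribute a factor $C\varepsilon^{1/4}$. If $e\in J$ and some leg is soft, take $e_2=\varepsilon$. Each of the $O(\ln\frac1\varepsilon)$ blocks then contributes $C\varepsilon^{1/2}$. What remains is $B+B^\dagger$.

(c) The other monomials have the form $\int Y_1^\dagger(x)Y_2(x)\,dx$. Each $Y_i$ is a nonempty product of annihilators with at most two particle legs.

If all legs of $Y_i$ have energy at most one, they are bounded, and we let any one of them act on the state $\xi$. Otherwise we let the highest block $e>1$ act, and (5) gives the summable factor $e^{-1/2}e^{1/4}$. Hence
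$$\int\|Y_i\xi\|^2dx\le C\langle\mathcal N+K\rangle .$$
If one leg is restricted to energies above $\varepsilon$, the same argument gives $C\langle K\rangle/\varepsilon$.

Since $\mathcal N^2\le 32NK$, the terms with a non-soft leg contribute at most $C\varepsilon^{-1/2}N^{-1/4}\langle1+K\rangle$ to $\gamma U$. This bound also covers the $d^\dagger d$ terms of $\gamma W$ with a non-soft leg.

(d) The pair terms of $W$ have coefficients $w_{ai}=\int\varphi_a\bar n_{-\sigma}\varphi_i$, with $a$ a particle and $i$ a hole. Their mean is at most $2\|w\|_{HS}\langle\mathcal N\rangle^{1/2}$. The $f$-sum rule gives
$$\sum_{a,i}(e_a+e_i)w_{ai}^2=\frac1{2m_\sigma}\int\bar n_\sigma(\bar n_{-\sigma}')^2\le \frac{C\ln N}{N}.$$
The last step uses $(\sum_{n<M}\zeta_n^2)'=-\sqrt{2M}\,\zeta_M\zeta_{M-1}$ and the Hermite bound. Since $e_a+e_i\ge1/N$, we get $\|w\|_{HS}^2\le C\ln N$. After multiplication by $\gamma$, these terms are $o(1)\langle1+K\rangle$.

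(e) It remains to treat $K_{\le\varepsilon}$ together with the soft $d^\dagger d$ terms of $\gamma W$. This is a one-body operator whose levels are shifted by $O(\gamma)$ from the free ones. Subtract chemical potentials of order $\gamma$, chosen so that a ground state $\Phi_s$ has equal numbers of particles and holes in each component. In the physical sector the soft and non-soft charges cancel, so this changes $H$ by at most $C|\gamma|K/\varepsilon$.

Write the resulting operator as $S+s_0$, where $s_0$ is its minimum, and put $E_*=E_1+s_0$. We have
$$\pm(S+s_0-K_{\le\varepsilon})\le C|\gamma|\mathcal N_{\le\varepsilon}\le CK_{\le\varepsilon}^{1/2}.$$
This yields $-C\le s_0\le0$ and the stated bound on $S$, and proves (6).

Finally, one fixed small $\varepsilon$ gives $\pm(H-E_1-K)\le\frac12K+C$. Together with $E\le E_1$, this proves (7). ∎

We now complete the square. With one index from each species, all in $J$, define
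$$t_{1234}=\frac{\gamma\int\varphi_1\varphi_2\varphi_3\varphi_4\,dx}{e_1+e_2+e_3+e_4},\qquad T^\dagger=\sum t_{1234}\,d_1^\dagger d_2^\dagger d_3^\dagger d_4^\dagger,\qquad T_\alpha^\dagger=[d_\alpha,T^\dagger].$$
Then $\sum e_\alpha d^\dagger_\alpha T_\alpha^\dagger=[K,T^\dagger]=\gamma B^\dagger$. With $D_\alpha=d_\alpha+T^\dagger_\alpha$, it follows that
$$K_J+\gamma(B+B^\dagger)=\sum_{e_\alpha\in J}e_\alpha\big(D_\alpha^\dagger D_\alpha-T_\alpha T_\alpha^\dagger\big).\tag{9}$$

**Lemma 2.** *Let $M$ and a unitary $u$ act on the modes in $J$ and preserve the species. Let $\Gamma$ be the second quantization of $u$. Let $\mathbf M$ be the sum of the four operators obtained by replacing one factor of $u^{\otimes4}$ by $M$. Then, for normalized $\xi$,*
$$\Big|\sum M_{\alpha\beta}\langle T^\dagger_\alpha\xi,\Gamma T_\beta^\dagger\xi\rangle-\langle t,\mathbf Mt\rangle\langle\xi,\Gamma\xi\rangle\Big|\le C_\varepsilon\gamma^2\|M\|\langle\xi,\mathcal N_J\xi\rangle.\tag{10}$$

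*Proof.* Write $t=\gamma\int_0^\infty d\tau\int dx\bigotimes_{j=1}^4v^j_{x\tau}$, where $v^j_{x\tau}$ has components $e^{-\tau e_\alpha}\varphi_\alpha(x)$ in species $j$. These vectors are bounded by (5).

Fix the species $j$ of $\alpha,\beta$. Move $\Gamma$ to the right and normal-order the other three species, using $d(v)d^\dagger(v')=\langle v,v'\rangle-d^\dagger(v')d(v)$. The full contraction gives the main term. Each of the seven other terms has the form
$$\gamma^2\iint d\tau\,d\tau'\Big\langle\int v^j_{x\tau}\otimes a_x\,dx,\ (M\otimes1)\int v^j_{y\tau'}\otimes b_y\,dy\Big\rangle .$$
Here $a_x$ and $b_y$ collect the contracted vectors and the complex-conjugated Fock vectors. Each contains at least one annihilator acting on $\Gamma\xi$ or $\xi$. Thus $\int\|a_x\|^2dx$ and $\int\|b_y\|^2dy$ are at most $C_\varepsilon\langle\mathcal N_J\rangle$. Bessel's inequality gives
$$\Big\|\int v^j_{x\tau}\otimes a_x\,dx\Big\|^2\le e^{-2\varepsilon\tau}\int\|a_x\|^2dx,$$
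and integration over $\tau,\tau'$ proves (10). ∎

Put $E_2=\sum(e_1+e_2+e_3+e_4)\,t_{1234}^2$. Taking $u=1$ and $M=\mathrm{diag}(e_\alpha)$ in Lemma 2 shows that
$$\sum e_\alpha\langle T_\alpha T_\alpha^\dagger\rangle=E_2+o(1)$$
in every state with bounded $\langle K\rangle$. By (7), $\Psi$ is such a state.

For an upper bound on $E$, take $\Phi\propto e^{-T^\dagger}\Phi_s$. It lies in the physical sector, and $S\Phi=D_\alpha\Phi=0$. In this state the mean of (9) equals $-\langle K_J\rangle$. Lemma 1 then gives $2\langle K_J\rangle\le C\langle K_J\rangle^{1/2}$, so $\langle K\rangle_\Phi\le C$ and $E_2\le C+o(1)$. Consequently,
$$E\le E_*-E_2+C\varepsilon^{1/4}+o(1).$$
Evaluating (6) and (9) in $\Psi$ and comparing with this bound, we obtain
$$\sum_{e_\alpha\in J}e_\alpha\|D_\alpha\Psi\|^2\le C\varepsilon^{1/4}+o(1).\tag{11}$$

**Statistics of pairs.** – We first bound the moments of $\mathcal M=\mathcal N_{>\eta}$ for fixed $\eta>0$. Write $H-E=\sum_{|j|\le4}H_j$, where $H_j$ changes $\mathcal M$ by $j$. These are the Fourier coefficients of $e^{i\vartheta\mathcal M}(H-E)e^{-i\vartheta\mathcal M}$. Since $\mathcal M$ commutes with $K$, (7) implies $|\langle H_j\rangle|\le C\langle1+K\rangle$.

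In the normalized state $\xi\propto e^{b\mathcal M}\Psi$, the eigenvalue equation gives $\sum_j\cosh(bj)\,\mathrm{Re}\langle H_j\rangle_\xi=0$. Hence $\langle H-E\rangle_\xi\le Cb^2\langle1+K\rangle_\xi$. For $0\le b\le b_0$, with $b_0$ small, (7) now gives $\langle K\rangle_\xi\le C$. Therefore
$$\frac d{db}\ln\langle e^{2b\mathcal M}\rangle_\Psi=2\langle\mathcal M\rangle_\xi\le \frac C\eta,\qquad \langle e^{2b_0\mathcal M}\rangle_\Psi\le C_\eta.\tag{12}$$

Next we use standard semiclassical calculus, with Planck constant $1/N$ [16]. Products of Weyl operators and of smooth functions of $h_\sigma$ have the product of the symbols as their leading symbol. If two factors have disjoint supports, one of them compact, their product is smaller in norm than any power of $1/N$.

Let the $f_\sigma$ have compact support. Up to such negligible errors, their operators do not mix particles with holes, and they act only on modes with $\eta<e_\alpha\le1/\eta$ for some $\eta>0$. We may thus replace $F_\uparrow+F_\downarrow-F^0$ by
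$$\Theta=\sum\theta_{\alpha\beta}d_\alpha^\dagger d_\beta .$$
The symbol of $\theta$ is $f_\sigma(X,p)$ on particles and $-f_\sigma(X,-p)$ on holes.

Take $\varepsilon<\eta$, $u=e^{is\theta}$ and $Z(s)=\langle e^{is\Theta}\rangle$. Then
$$Z'(s)=i\sum(\theta u)_{\alpha\beta}\langle d_\alpha\Psi,e^{is\Theta}d_\beta\Psi\rangle .$$
Only modes above $\eta$ enter this sum. By (11), replacing $d_\alpha\Psi$ by $-T_\alpha^\dagger\Psi$ costs at most $C_\eta\varepsilon^{1/8}+o(1)$. Lemma 2 then yields
$$Z'=L'Z+O(\varepsilon^{1/8})+o(1),\qquad L(s)=\langle t,(u^{\otimes4}-1)t\rangle .$$
Since $|L'|\le\|\theta\|E_2/\eta$ is bounded uniformly in $\varepsilon$, integration gives $Z=e^{L}+O(\varepsilon^{1/8})+o(1)$ on bounded intervals of $s$.

It remains to evaluate $L$. Say that uniformly bounded operators $A$ have symbol $a$ if $\|A-\mathrm{Op}(a)\|_{HS}^2=o(N)$. Such symbols multiply, by approximation with smooth ones. Sharp spectral projectors have the corresponding indicator functions as symbols, because the level spacing is $1/N$.

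For each species $j$, let $A_j$ be $u$ or the identity, with symbol $a_j$. Let $e(X,p)=|h_\sigma-\nu_\sigma|$. At $x,y=NX\pm r/2$, the kernel $\langle v^j_{x\tau},A_jv^j_{y\tau'}\rangle$ then converges in $L^2(dX\,dr)$ to
$$\int\frac{dp}{2\pi}\,e^{ipr}\,e^{-(\tau+\tau')e(X,p)}\,a_j(X,p).$$
The integral runs over that species' side of the Fermi curve, with $e(X,p)\in J$.

These kernels are uniformly bounded by (5), so the product of the four converges in $L^1$. Its $L^1$ norm divided by $e^{-4\varepsilon(\tau+\tau')}$ is bounded, so we may integrate over $\tau,\tau'$. That integration produces $\mathcal E^{-2}$, while the $r$ integral imposes momentum conservation. Using $\gamma^2N=g^2$ and reversing the hole momenta, we find
$$L(s)\to\int_{\text{all four energies in }J}\big(e^{is(\delta f_\uparrow+\delta f_\downarrow)}-1\big)\,d\lambda.\tag{13}$$

The same calculation for $E_2$ shows that $\int\mathcal E\,d\lambda<\infty$. The integrand of (13) vanishes unless $\mathcal E\ge\eta$, so we may let $\varepsilon\to0$. This proves (4). By (12), the moments of $\Theta$ converge too, and polarization of the variance gives (3).

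For a noncompact $f_\sigma$, split off smoothly the part with $h_\sigma>\Lambda$. Its action on $\Psi$ has norm at most $C\|\mathcal N_{>\Lambda/2}\Psi\|+o(1)$. We have $\langle\mathcal N_{>\Lambda/2}\rangle\le C/\Lambda$, so (12) makes this norm vanish as $\Lambda\to\infty$. Dominated convergence on the right of (3) completes the proof of Theorem 1. ∎

**Accessible two-body correlations.** – Expanding the product in (3) gives $g^2\int f_\uparrow f_\downarrow\,G\,dX\,dp\,dk$, with
$$G(X;p,k)=\frac{s_\uparrow s_\downarrow}{(2\pi)^3}\int\frac{dq}{\mathcal E^2},\qquad\mathcal E=\frac{|p^2-\tilde p^2|}{2m_\uparrow}+\frac{|k^2-\tilde k^2|}{2m_\downarrow}.\tag{14}$$
Here $s_\uparrow$ and $s_\downarrow$ are the signs of
$$\delta_\uparrow=|p|-P_\uparrow(X),\qquad \delta_\downarrow=|k|-P_\downarrow(X).$$
The partner momenta are $\tilde p=p-s_\uparrow q$ and $\tilde k=k+s_\downarrow q$. The integral runs over those $q$ for which each partner lies on the other side of its local Fermi momentum. Put $G_\infty(p,k)=\int G\,dX$.

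Theorem 1 describes three settings.

1. *Plain time of flight.* In the exterior region $|p|>P_\uparrow(0)$, $|k|>P_\downarrow(0)$, the unmodified noise correlation satisfies $N\mathcal G(\sqrt Np,\sqrt Nk)\to g^2G_\infty(p,k)$ as distributions.
2. *A central slice.* Keep atoms with probability $\chi(X)^2$ before measuring their momenta, as in position-selective imaging [17]. The limit is $g^2\int\chi^4G\,dX$. As the slice narrows, this gives $G(0;p,k)$ everywhere off the lines $|p|=P_\uparrow(0)$ and $|k|=P_\downarrow(0)$.
3. *The whole cloud.* Exclude a layer around each Fermi curve. As the layers shrink, the limit tends to $g^2G_\infty$ on the entire plane.

By the uniform boundedness principle, (3) also extends to rapidly convergent superpositions of products, such as the Gaussian filter in $p+k$ used in [6].

**Theorem 2.** *Assume that $\Delta\neq0$ and that the cloud radii $\sqrt{2\nu_\sigma/m_\sigma}$ differ. Write $v_\sigma=P_\sigma/m_\sigma$.*

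*(i) The center-of-mass distribution of the central slice is bounded except near $Q=\pm\Delta$, where*
$$\int G(0;p,Q-p)\,dp=\frac{2}{(2\pi)^3(v_\uparrow+v_\downarrow)^2}\ln\frac1{\big||Q|-\Delta\big|}+O(1).$$

*(ii) $G_\infty$ has a positive logarithmic ridge at the points $\pm(P_\uparrow(X),-P_\downarrow(X))$ with $X\ne0$ and $0<P_\uparrow(X)\neq P_\downarrow(X)>0$. Smooth $G_\infty$ with a bounded, nonnegative, compactly supported filter of width $\kappa$. As $\kappa\to0$, all global maxima tend to $\pm(P_\uparrow(0),-P_\downarrow(0))$, where $|p+k|=\Delta$.*

*(iii) For equal masses, the center-of-mass distribution of the exterior part of $G_\infty$ has its global maxima exactly at $Q=\pm\Delta$.*

The assumptions cover every particle imbalance at equal masses, and every mass imbalance at equal particle numbers. In all three settings we obtain $Q_0/\Delta p_F\to1$, with equal masses required in (iii). The limit $N\to\infty$ is taken first and the resolution is refined afterwards.

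*Proof.* Suppose that $P_\uparrow(X)$ and $P_\downarrow(X)$ are positive and distinct. A small $\mathcal E$ forces all four momenta to be near Fermi points. Momentum conservation then forces $q$ to be small.

For small $q$, the constraints in (14) require $pk<0$. For $p>0$ they reduce to $q>\delta\equiv\max(|\delta_\uparrow|,|\delta_\downarrow|)$, and $\mathcal E=(v_\uparrow+v_\downarrow)q+O(q^2)$. Thus $G$ is bounded except near $\pm(P_\uparrow,-P_\downarrow)$. There, locally uniformly in $X$,
$$G=\frac{\operatorname{sgn}(\delta_\uparrow\delta_\downarrow)}{(2\pi)^3(v_\uparrow+v_\downarrow)^2\,\delta}+O\big(\ln\tfrac1\delta\big).\tag{15}$$
This agrees with the structure known for uniform gases [8,9].

We also need a global bound. Put
$$\alpha=\frac{P_\uparrow(0)^2-p^2}{m_\uparrow^2},\qquad \beta=\frac{P_\downarrow(0)^2-k^2}{m_\downarrow^2},\qquad \mathcal E_0=|X^2-\alpha|+|X^2-\beta| .$$
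Where the clouds overlap, one Fermi momentum, say $P_\uparrow$, is bounded away from zero. Then $\mathcal E\ge c\,(\mathcal E_0+||\tilde p|-P_\uparrow|)$ for some $c>0$. Integrating over $\tilde p$, and then over $X$, gives
$$|G|\le \frac C{\mathcal E_0},\qquad|G_\infty|\le\frac C{\sqrt\rho}\ln\frac{2\rho}{|\alpha-\beta|},\qquad\rho=|\alpha|+|\beta|.\tag{16}$$

(i) Integrate (15) along $\delta_\uparrow-\delta_\downarrow=z$. The two half-lines with $\delta_\uparrow\delta_\downarrow>0$ each give $\ln(1/|z|)+O(1)$, times the prefactor. The segment between them gives a constant. Large momenta are controlled by (16).

(ii) Near a ridge point belonging to $X_0\neq0$, both $\delta_\sigma$ vary linearly with $X-X_0$, with slopes of the same sign. Integrating (15) over $X$ gives a positive logarithm of the distance from the ridge.

By (16), the smoothed function is $O(\ln\frac1\kappa)$ outside fixed neighborhoods of the four points where $\rho=0$. Near the two such points with $pk>0$, $G_\infty$ is bounded. For small $X$ this follows from the discussion before (15), and for other $X$ from (16).

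Now take exterior points at distance of order $\kappa$ from $(P_\uparrow(0),-P_\downarrow(0))$ in both coordinates. There $G\ge0$ for all $X$, and $G\ge c/\kappa$ for $|X|\le\sqrt\kappa$. The smoothed function therefore reaches $c\kappa^{-1/2}$, which dominates the logarithm.

(iii) Set $m_\sigma=1$ and $N_\uparrow>N_\downarrow$. The distribution is even in $Q$. It is proportional to the integral of $\mathcal E^{-2}$ over $X$, $k'$ and one final momentum, subject to $|k'|<P_\downarrow$ and $|Q-k'|<P_\uparrow$. Here
$$\mathcal E=(k'-p)(Q-k'-p)=(k'-k)(Q-k'-k).$$

Let $|Q|\le\Delta$. Since $P_\uparrow-P_\downarrow\ge\Delta$ wherever the clouds overlap, the domain is $|k'|<P_\downarrow$, $|p|>P_\uparrow(0)$. It does not depend on $Q$. The integrand is strictly convex in $Q$, so the distribution increases on $[0,\Delta]$.

For $Q\ge\Delta$, the final states are those with $k<-P_\downarrow(0)$ or $p<-P_\uparrow(0)$. Hold $k'$ and this negative momentum fixed. Then $\mathcal E$ increases with $Q$, while the domain of $k'$ shrinks. The distribution thus decreases strictly until it vanishes. ∎

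For equal masses $m$, the ridge is an arc of the hyperbola
$$p_\uparrow^2-p_\downarrow^2=2m(N_\uparrow-N_\downarrow)$$
in the original units. Along it, the pair momentum grows from $\Delta p_F$ to $\sqrt{2m|N_\uparrow-N_\downarrow|}$. This is consistent with the upward shifts of $Q_0$ reported in [6].

For equal particle numbers and unequal masses, the peak lies at $\sqrt N\,|\sqrt{m_\uparrow}-\sqrt{m_\downarrow}|$. The absence of a signal in small mass-imbalanced systems [5,7] therefore does not persist at large $N$.

**Final remarks.** – We have obtained the limiting noise correlation and counting statistics of the exact trapped ground state, and derived from them the relation $Q_0\simeq\Delta p_F$ for particle and mass imbalance.

The result also limits what this relation can certify. The intensity (2) is even in $g$, so a repulsive gas has the same limiting peak. This symmetry was known at second order for uniform chains [9], and here it holds at every fixed coupling. A peak at $\Delta p_F$ therefore establishes correlated excitations with that net momentum, but it does not by itself establish FFLO order.

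Two questions remain open. First, we have not controlled the sound modes in the thin layer around the Fermi curves. They do not enter settings 1 and 2, but we have not proved that they leave the whole-cloud correlation unchanged below the Fermi momenta. Second, at fixed $g$ the local coupling $g/\sqrt N$ tends to zero. The regime $|g|\propto\sqrt N$ lies outside our theorems.
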